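# Charging Spin Chains of Any Length via Dissipative Quenches: Mpemba Crossings and Dark States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an XX spin-chain quantum battery that is prepared in a Gibbs state and charged by amplitude damping alone. Grazi *et al.* observed numerically, for up to nine qubits, that under local damping a hotter battery can overtake a colder one in ergotropy. We prove that this Mpemba-like crossing occurs for every chain of $N\ge3$ qubits, at temperatures that do not depend on $N$, and that it survives the thermodynamic limit. In long chains the advantage of the hotter battery is extensive, sets in within a size-independent time, and is never reversed. This late-time advantage holds for every pair of temperatures, and we give an explicit sufficient condition for the colder battery to lead first. For collective damping, we prove that no energy eigenstate with two or more excitations is dark. This establishes for all $N$ the empirical count of $\lfloor N/2\rfloor+1$ dark states. It also implies that the stationary ergotropy differs from that of local damping by at most a constant, whatever the size and the initial state.

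## I. Introduction

Quantum batteries store energy that is later released by unitary operations [1,2]. The work available in a state $\rho$ is its ergotropy [3],

$$
\mathcal E(\rho)=\mathrm{Tr}(\rho H)-\min_U \mathrm{Tr}(U\rho U^\dagger H). \tag{1}
$$

Gibbs states have no ergotropy, but a suitable environment can create it, so dissipation can serve as a charger [4].

Grazi, Farina, Traverso Ziani and Ferraro [5] proposed to charge a thermal XX chain by suddenly switching on amplitude damping. For local damping they derived the stationary ergotropy at all sizes. They also found numerically, for $3\le N\le9$, that the ergotropy curves of hotter and colder initial states cross. For collective damping they found, in the same range of sizes, exactly $\lfloor N/2\rfloor+1$ dark eigenstates and non-passive steady states, with no evident law for the stationary ergotropy. Whether these findings hold in longer chains was left open. The difficulty is that the jump operators carry Jordan–Wigner strings, so the state does not remain Gaussian.

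Other work on the ergotropic Mpemba effect concerns discharging, in continuous-variable batteries [6,7] and in single qubits and qutrits [8] (see also [9]). Ergotropy activation in XX rings has been analyzed for a different protocol, in which the interaction is switched on and off [10]. Dark states have been counted for an Ising battery with collective gain and loss [11]. They have also been classified for XX chains damped on selected sites, where Slater determinants of dark modes remain dark [12]. To our knowledge, there is no proof of an ergotropic Mpemba crossing in the thermodynamic limit, and no classification of the dark eigenstates of the collectively damped open chain.

Here we provide both, analytically and for any damping rate. Under local damping, we bound the ergotropy uniformly in $N$ at late and at early times, and show that the two regimes favor opposite temperatures. Under collective damping, we show that at most one excitation survives, which determines the stationary ergotropy density.

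Section II introduces the model. Sections III and IV treat local and collective dissipation, and Sec. V gives our conclusions. Four Appendices contain the longer derivations.

## II. General formalism and model

We adopt the setting of Ref. [5]. In units of the exchange coupling,

$$
H=\sum_{j=1}^{N-1}(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)+h\sum_{j=1}^N\sigma_j^z ,\qquad 0<h<2 . \tag{2}
$$

The battery starts in $\rho_\beta\propto e^{-\beta H}$ and evolves under $\mathcal L=-i[H,\cdot\,]+\mathcal D$, with

$$
\mathcal D=\gamma\sum_j D[\sigma_j^-]\ \ \text{(local)},\qquad \mathcal D=\gamma D[S^-]\ \ \text{(collective)}. \tag{3}
$$

Here $\gamma>0$, $S^-=\sum_j\sigma_j^-$ and $D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$.

Let $n_j=\sigma_j^+\sigma_j^-$, $L=N+1$ and $k_m=m\pi/L$. The fermions $c_j=\prod_{i<j}(1-2n_i)\sigma_j^-=\sqrt{2/L}\sum_m\sin(k_mj)\,d_m$ diagonalize the chain [13]:

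$$
H=-Nh+\sum_{m=1}^N\epsilon_m d_m^\dagger d_m,\qquad \epsilon_m=\epsilon(k_m),\quad \epsilon(k)=2h+4\cos k. \tag{4}
$$

We write $|0\rangle$ for the state without excitations and $f(x)=1/(e^{\beta x}+1)$ for the Fermi function, and define

$$
W=\sum_{\epsilon_m<0}|\epsilon_m|,\qquad Q_\beta=\sum_m|\epsilon_m|\,f(|\epsilon_m|). \tag{5}
$$

The ground energy is $E_0=-Nh-W$, and $Q_\beta$ is the thermal energy above it. Local damping drives the chain to $|0\rangle$, whose ergotropy is $W$ [5].

Each eigenstate of $H$ is obtained from a ground state by adding quasiparticles (particles or holes). We denote their energies $|\epsilon_m|$, in increasing order, by $\omega_1\le\dots\le\omega_N$. Since $\epsilon_m+\epsilon_{L-m}=4h>0$, we have $f(\epsilon_m)+f(\epsilon_{L-m})\le1$. It follows that $\langle n_j\rangle_\beta\le1/2$ on every site.

For local damping, $\mathcal D^\dagger n_j=-\gamma n_j$. Acting site by site on the Jordan–Wigner string gives, for $x<y$,

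$$
\mathcal D^\dagger(c_x^\dagger c_y)=-\gamma\Big(1+2\sum_{x<j<y}n_j\Big)c_x^\dagger c_y . \tag{6}
$$

Throughout, $C$ denotes a constant that is independent of $N$ and $t$ and may change from line to line.

## III. Results on local dissipation

Let $\mathcal E_\beta(t)$ be the ergotropy at time $t$, and set $\eta=e^{-\gamma t}$. For a hot and a cold preparation, $\beta_h<\beta_c$, we study

$$
\Delta\mathcal E(t)=\mathcal E_{\beta_h}(t)-\mathcal E_{\beta_c}(t).
$$

### A. Late times

By Eq. (6), $\langle H+Nh\rangle$ decays exactly as $\eta$, as noted in Ref. [5]. Therefore

$$
\mathcal E_\beta(t)=(1-\eta)W+\eta Q_\beta-\Pi_\beta(t), \tag{7}
$$

where $\Pi_\beta(t)\ge0$ is the passive energy measured from $E_0$. The term $\eta Q_\beta$ favors the hotter battery. We now show that the passive energy cannot compensate for it.

**Result 1.** *Let $\varphi(x)=x\log_2^2(8/x)$. For all $N\ge2$, all temperatures and all times,*

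$$
0\le\Pi_\beta(t)\le\pi N\eta\;\varphi\Big(\frac1N+\frac\eta2\Big). \tag{8}
$$

To see this, note that $\epsilon(k)$ vanishes at some $k_F\in(0,\pi)$ and has slope at most $4$. At least $i$ of the momenta $k_m$ lie within $i\pi/L$ of $k_F$, so $\omega_i\le4\pi i/L$. Using only the $r$ softest quasiparticles, we obtain $2^r$ eigenstates with excitation energy at most $2\pi r(r+1)/N$.

Now list the spin configurations in order of increasing excitation number $n$. Map them unitarily, in this order, onto the eigenstates of $H$ listed by increasing energy. The vacuum goes to a ground state. The sector with $n\ge1$ excitations goes into the lowest $D_n=\sum_{i\le n}\binom Ni\le(eN/n)^n$ levels. With $r=\lceil\log_2D_n\rceil$,

$$
r(r+1)\le(\log_2D_n+\tfrac32)^2\le n^2\log_2^2(8N/n).
$$

Hence $\Pi_\beta\le2\pi\sum_nP_n\,n\,\varphi(n/N)$, where $P_n(t)$ is the distribution of the excitation number.

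This distribution obeys the closed equation $\dot P_n=\gamma[(n+1)P_{n+1}-nP_n]$. It is therefore the law of a sum of independent Bernoulli variables with means $\eta f(\epsilon_m)$. Its mean satisfies $\bar n\le N\eta/2$, and its second moment is at most $\bar n+\bar n^2$. The function $\varphi$ is increasing and concave on $(0,1]$. Jensen's inequality with weights $nP_n/\bar n$ then gives $\Pi_\beta\le2\pi\bar n\,\varphi\big((1+\bar n)/N\big)$, which proves Eq. (8).

Combining Eqs. (7) and (8),

$$
\left|\frac{\Delta\mathcal E(t)}{N\eta}-\frac{Q_{\beta_h}-Q_{\beta_c}}N\right|\le\pi\varphi\Big(\frac1N+\frac\eta2\Big). \tag{9}
$$

As $N\to\infty$, $(Q_{\beta_h}-Q_{\beta_c})/N$ tends to a positive number $\Delta q$, while $\varphi(x)\to0$ as $x\to0$. Consequently, **for every pair** $\beta_h<\beta_c$ there are $N_2$ and $t_2$ such that

$$
\Delta\mathcal E(t)\ge\tfrac12\,\Delta q\,N e^{-\gamma t}\qquad\text{for all } N\ge N_2,\ t\ge t_2 . \tag{10}
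$$

The advantage fades as both batteries approach the steady state, but it never changes sign again. Its origin is the gapless spectrum. The entropy of the remaining excitations can be stored in very soft modes, so almost all of the residual thermal energy becomes extractable.

### B. Early times

A crossing also requires that the colder battery leads at some earlier time. We establish this with two bounds, derived in Appendices A and B.

**Result 2.** *For $0<\beta<\infty$ and all $N$ and $t$,*

$$
\mathcal E_\beta(t)\le N\big[\kappa_+(\beta)(\gamma t)^2+Ct^3\big], \tag{11}
$$

*where $C$ depends on $\beta,\gamma,h$, and*

$$
\kappa_+(\beta)=\frac5{8\beta}\big[(1+2\mu)e^{2\mu}+(1+\mu)e^{\mu}\big],\qquad \mu=2(e^{2\beta}-1). \tag{12}
$$

*Conversely, define*

$$
\nu=\frac1\pi\int_0^\pi f(\epsilon(k))\,dk,\qquad a=4-2h-\frac2\beta,\qquad \Gamma=2\nu\Big(\nu-\frac{4}{3a}\sqrt{\frac h\beta}\Big).
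$$

*If $\beta a\ge14$ and $\Gamma>0$, then*

$$
\liminf_{t\to0}\,\liminf_{N\to\infty}\frac{\mathcal E_\beta(t)}{N(\gamma t)^2}\ \ge\ \kappa_-(\beta)=\frac{\Gamma^2e^{\beta a}}{4\pi\beta^2}. \tag{13}
$$

The lower bound reflects an asymmetry of the damping, which creates holes deep in the Fermi sea faster than particles of the same energy. In a cold chain there is almost no thermal background to mask this imbalance, and a population inversion appears quickly. Indeed, $\nu\to\pi^{-1}\arccos(h/2)>0$ as $\beta\to\infty$, so $\kappa_-$ grows exponentially.

### C. Mpemba crossings

**Result 3.** *Fix $\gamma>0$.*

*(a) Let $0<\beta_h<\beta_c$ satisfy $\kappa_-(\beta_c)>\kappa_+(\beta_h)$. For any given $\beta_h$, this holds for all sufficiently large $\beta_c$. Then there are $c>0$, $N_0$ and times $0<t_1<t_2$ such that, for every $N\ge N_0$,*

$$
\Delta\mathcal E(t_1)\le-cN,\qquad \Delta\mathcal E(t)\ge cNe^{-\gamma t}\quad\text{for all }t\ge t_2 . \tag{14}
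$$

*(b) Let $h<1/2$. There is $\beta_*>0$ such that, for each $\beta_h\in(0,\beta_*)$ and all sufficiently large $\beta_c$, the two curves cross for **every** $N\ge3$. More precisely, $\Delta\mathcal E<0$ at some time, and $\Delta\mathcal E>0$ for all $t\ge t_2$. Neither the temperatures nor $t_2$ depend on $N$.*

Part (a) follows from Eqs. (10), (11) and (13), by first fixing a small $t_1$ and then taking $N$ large. Since $\Delta\mathcal E$ is continuous, a crossing occurs in the size-independent window $(t_1,t_2)$. Part (b) is derived in Appendix C.

The criterion in (a) can be checked by hand for the field $h=0.1$ used in Ref. [5].

On the hot side, $\beta\kappa_+(\beta)$ is a power series with nonnegative coefficients, so $\kappa_+$ is convex. Moreover $\kappa_+(10^{-3})<1300$ and $\kappa_+(1/2)<9700$.

On the cold side, take $\beta\ge5$, so that $a\ge3.4$. Pairing $k$ with $\pi-k$ gives

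$$
1-2\nu=\int_{-4}^4\frac{f(x-2h)-f(x+2h)}{\pi\sqrt{16-x^2}}\,dx\le\frac{4h}{\pi\sqrt{12}}+e^{-9}<0.04,
$$

where we split the integral at $|x|=2$. Thus $\nu>0.48$ and $\Gamma>0.4$, and

$$
\kappa_-(\beta)>\frac{0.16\,e^{3.8\beta-2}}{4\pi\beta^2}>12000 .
$$

Equation (14) therefore holds, at any damping rate, for

$$
h=0.1,\qquad 10^{-3}\le\beta_h\le0.5,\qquad \beta_c\ge5 . \tag{15}
$$

This range includes $(\beta_h,\beta_c)=(0.2,5)$ and $(0.5,5)$, the two pairs for which Ref. [5] found crossings at all the sizes it simulated.

## IV. Results on collective dissipation

### A. Dark states for arbitrary chain length

A dark state is an eigenstate of $H$ annihilated by $S^-$. The vacuum is dark. The one-excitation spectrum is nondegenerate, and $S^-d_m^\dagger|0\rangle\propto\sum_j\sin(k_mj)\,|0\rangle$ vanishes exactly when $m$ is even.

The nontrivial question is whether dark states with more excitations exist. The kernel of $S^-$ is exponentially large, and the many-body spectrum has degeneracies that depend on the arithmetic of $N+1$. In addition, antisymmetrized products of subradiant modes are known to be strongly subradiant in atomic arrays [14]. Nevertheless, we prove in Appendix D that no such state is exactly dark.

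**Result 4.** *For every $N$, the dark states span the space*

$$
\mathcal K=\mathrm{span}\{|0\rangle,\ d_2^\dagger|0\rangle,\ d_4^\dagger|0\rangle,\dots\},\qquad \dim\mathcal K=\lfloor N/2\rfloor+1 . \tag{16}
$$

### B. Stationary ergotropy

Result 4 determines the long-time dynamics. The jump term of $\mathcal L$ lowers the excitation number, so $\mathcal L$ is block triangular [15]. Its eigenvalues are $-i(z-\bar z')$, where $z$ and $z'$ are eigenvalues of $H_{\rm eff}=H-\frac{i\gamma}2S^+S^-$.

Both $\mathcal K$ and $\mathcal K^\perp$ are invariant under $H_{\rm eff}$. On $\mathcal K^\perp$ all eigenvalues have negative imaginary part, because an eigenvector with a real eigenvalue would be dark. Hence $\mathcal L$ has exactly $(\dim\mathcal K)^2$ eigenvalues on the imaginary axis, counted with algebraic multiplicity. They are all accounted for by the operators on $\mathcal K$. For any initial state, therefore,

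$$
\rho(t)-e^{-iHt}\rho_{\mathcal K}\,e^{iHt}\to0, \tag{17}
$$

where $\rho_{\mathcal K}$ is a state supported on $\mathcal K$.

In particular, $\dim\ker\mathcal L=\lfloor N/2\rfloor+1$, as observed in Ref. [5] for small $N$. The only exception occurs when $\epsilon_m=0$ for an even $m$, in which case the dimension is larger by two. Coherences between dark states may keep oscillating, but the ergotropy converges to $\mathcal E_{\rm SS}=\mathcal E(\rho_{\mathcal K})$.

The state $\rho_{\mathcal K}$ has at most one excitation, so $\mathrm{Tr}[\rho_{\mathcal K}(H+Nh)]$ lies in $[2h-4,\,2h+4]$. Its rank is at most $N+1$, so it can be rotated into the span of a ground state and the one-quasiparticle states. Its passive energy thus exceeds $E_0$ by at most $4+2h$. We conclude that, **for every $N$ and every initial state**,

$$
|\mathcal E_{\rm SS}-W|\le8 . \tag{18}
$$

The irregular dependence on size and temperature reported in Ref. [5] is therefore confined to a bounded correction. Collective and local damping have the same stationary ergotropy density,

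$$
\lim_{N\to\infty}\frac{\mathcal E_{\rm SS}}N=\frac2\pi\Big[\sqrt{4-h^2}-h\arccos\frac h2\Big].
$$

Finally, a passive state must have nonzero weight on the ground space. Let $h<1/2$. For $N\ge4$ we have $\epsilon_{N-1}<0$, so every ground state has at least two excitations. For $N=3$ the ground state is the bright state $d_3^\dagger|0\rangle$. In both cases the ground space is orthogonal to $\mathcal K$, and so $\mathcal E_{\rm SS}>0$ for all $N\ge3$. At these fields, the passive regime found for two qubits in Ref. [5] occurs in no longer chain.

## V. Conclusion

We have shown that the ergotropic Mpemba effect in dissipative charging is a many-body effect that persists at all sizes. For suitable size-independent temperatures it occurs for every $N\ge3$. In long chains, both the early lead of the colder battery and the final lead of the hotter one are extensive, and the final lead holds for any two temperatures. For collective damping we have classified all dark states and obtained the stationary ergotropy up to a bounded correction.

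Some questions remain open. The condition $\kappa_->\kappa_+$ is only sufficient. For instance, it does not decide the early-time ordering of $\beta_h=1$ or $2$ against $\beta_c=5$. We have not optimized $N_0$, $t_1$ or $t_2$, and we have not shown that the crossing is unique. It would also be useful to know how the time needed to reach $\mathcal K$ grows with $N$, since this sets the power of collective charging.

## Appendix A: Derivation of Eq. (11)

Write $\sigma=\rho_\beta$, $\rho_t=e^{t\mathcal L}\sigma$ and $X=\mathcal L\sigma=\mathcal D\sigma$. Let $S(\cdot\|\cdot)$ be the relative entropy. If $\rho^{\rm p}$ is the passive state of $\rho$, then $\beta\mathcal E(\rho)=S(\rho\|\sigma)-S(\rho^{\rm p}\|\sigma)$. It thus suffices to bound $S(\rho_t\|\sigma)$, which we do in the spirit of Yau's relative entropy method [16].

The state $\rho_t$ has full rank. Monotonicity of the relative entropy [17] gives $\partial_sS(e^{s\mathcal L}\rho_t\|e^{s\mathcal L}\sigma)|_{s=0}\le0$, that is,

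$$
\frac d{dt}S(\rho_t\|\sigma)\le\mathrm{Tr}(\rho_tG),\qquad G=\partial_s\ln(\sigma+sX)\big|_{s=0}. \tag{A1}
$$

Define $G_0=\sigma^{-1/2}X\sigma^{-1/2}$. In the energy basis, $G_{ab}=(G_0)_{ab}\,z/\sinh z$ with $z=\beta(E_a-E_b)/2$. Equivalently,

$$
G=\frac\pi4\int_{-\infty}^\infty\frac{ds}{\cosh^2(\pi s/2)}\;e^{i\beta sH/2}G_0\,e^{-i\beta sH/2}. \tag{A2}
$$

We have $\mathrm{Tr}(\sigma G)=\mathrm{Tr}X=0$. Since $z/\sinh z\le1$, we also have $\mathrm{Tr}(XG)\le\mathrm{Tr}(XG_0)$. Applying Taylor's formula to $\mathrm{Tr}(\rho_tG)$ and integrating Eq. (A1),

$$
S(\rho_t\|\sigma)\le\frac{t^2}2\mathrm{Tr}(XG_0)+\frac{t^3}6\|(\mathcal L^\dagger)^2G\| . \tag{A3}
$$

**The quadratic term.** Set $A_j=e^{\beta H/2}\sigma_j^-e^{-\beta H/2}$ and $B_j=e^{\beta H/2}n_je^{-\beta H/2}$. Then

$$
G_0=\gamma\sum_j\big[A_jA_j^\dagger-\tfrac12(B_j+B_j^\dagger)\big].
$$

The field commutes with the hopping and only multiplies $A_j$ by $e^{-\beta h}<1$. Following Araki [18], we expand the hopping in nested commutators with single bonds. Each resulting term is supported on an interval containing $j$.

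A commutator with a bond multiplies the norm by at most $4$. An interval of $\ell$ sites has $\ell-1$ internal bonds, and at most two bonds that extend it. The total norm of the terms on intervals of length $\ell$ is therefore at most $w_\ell(2\beta)$, where

$$
w_\ell'=(\ell-1)w_\ell+2w_{\ell-1},\qquad w_\ell(0)=\delta_{\ell1},\quad w_0=0 .
$$

The solution is $w_\ell(2\beta)=\mu^{\ell-1}/(\ell-1)!$.

Next, write $X=\sum_iX_i$ with $X_i=\gamma D[\sigma_i^-]\sigma$. The trace $\mathrm{Tr}(X_iO)$ vanishes if $O$ acts trivially on site $i$. By the Cauchy–Schwarz inequality,

$$
\|X_i\|_1\le\gamma\big(\langle n_i\rangle_\beta+\langle n_i\rangle_\beta^{1/2}\big)<\tfrac54\gamma .
$$

Therefore

$$
\mathrm{Tr}(XG_0)\le\tfrac54\gamma^2N\Big[\sum_{\ell,\ell'}(\ell+\ell'-1)w_\ell w_{\ell'}+\sum_\ell\ell\,w_\ell\Big]=2\beta\gamma^2N\kappa_+(\beta).
$$

**The cubic term.** If $O$ is supported on $\ell$ consecutive sites, then $\mathcal L^\dagger O$ is supported on at most $\ell+2$ sites and $\|\mathcal L^\dagger O\|\le C\ell\|O\|$. By the Lieb–Robinson bound [19], $e^{isH}Oe^{-isH}=\sum_{r\ge0}O_r$, where $O_r$ is supported on at most $\ell+2r$ consecutive sites and

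$$
\|O_r\|\le C\ell\|O\|\min(1,e^{C|s|-r}).
$$

Hence $\|(\mathcal L^\dagger)^2(e^{isH}Oe^{-isH})\|\le C\ell(\ell+|s|)^3\|O\|$. This bound is summable against the weights $w_\ell$ and integrable against the kernel in Eq. (A2). So $\|(\mathcal L^\dagger)^2G\|\le CN$, and Eq. (11) follows from Eq. (A3).

## Appendix B: Derivation of Eq. (13)

### 1. Initial loss rate of the modes

Let $n(k)=f(\epsilon(k))=\nu+2\sum_{r\ge1}C_r\cos rk$, with $C_0=\nu$. The thermal correlations are

$$
\langle c_x^\dagger c_y\rangle_\beta=C^{(N)}_{x-y}-C^{(N)}_{x+y},\qquad C_r^{(N)}=\frac1L\sum_mn(k_m)\cos rk_m .
$$

Because $n(k)$ is monotone and bounded by $1$ on $[0,\pi]$, $C_r^{(N)}\to C_r$ uniformly in $\beta$ at fixed $r$. For the same reason, summation by parts shows that the second term tends to zero far from the ends, again uniformly in $\beta$.

In the bulk, Eq. (6) and Wick's theorem give $\partial_t\langle c_x^\dagger c_{x+r}\rangle|_{t=0}\to-\gamma F_r$, with $F_0=\nu$ and

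$$
F_r=C_r+2(r-1)\nu C_r-2\sum_{j=1}^{r-1}C_jC_{r-j}\qquad(r\ge1).
$$

Let $\tilde n(k)=2\sum_{r\ge1}C_r\sin rk$ and $\Lambda=d\tilde n/dk$. Summing the series $F=F_0+2\sum_{r\ge1}F_r\cos rk$ gives

$$
F=n(1-n)+\tilde n^2+\nu^2+2\nu\Lambda\ \ge\ \nu^2+2\nu\Lambda . \tag{B1}
$$

This is the one-body loss functional of Riggio *et al.* [20]. We use it only at $t=0$, where it is exact, so no assumption of slow losses is needed.

From now on we regard $F$ and $\Lambda$ as functions of the energy. Using $rC_r=-\pi^{-1}\int_0^\pi n'(q)\sin rq\,dq$ and the distributional identity $\sum_{r\ge1}\sin rq\cos rk=\sin q/[2(\cos k-\cos q)]$, we find

$$
\Lambda(\epsilon)=-\frac1\pi\,\mathrm{P}\!\!\int\frac{|f'(x)|\,v(x)}{\epsilon-x}\,dx . \tag{B2}
$$

Here $v(x)=\sqrt{16-(x-2h)^2}$ inside the band and $v(x)=0$ outside.

For a smooth, even, $2\pi$-periodic function $g$, define $I[g]=\sum_mg(k_m)d_m^\dagger d_m$. By the method of images, the site-basis matrix of $I[\cos rk]$ has range at most $r$ and absolute row sums at most $1$. Its rows at distance more than $r$ from the ends are $\frac12(\delta_{y,x+r}+\delta_{y,x-r})$. The locality estimate of Appendix A then gives

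$$
\|(\mathcal L^\dagger)^pI[\cos rk]\|\le CN(r+1)^p,\qquad p=0,1,2 .
$$

The Fourier coefficients of $g$ decay faster than any power. Taylor's formula and dominated convergence in $r$ thus yield

$$
\frac{\langle I[g]\rangle_t}N=\int_0^\pi\frac{dk}\pi\,g\,(n-\gamma tF)+O(t^2)+o(1). \tag{B3}
$$

The $O(t^2)$ term is uniform in $N$ and $\beta$. The $o(1)$ term vanishes as $N\to\infty$, uniformly in $\beta$ and in $t\le1$.

### 2. An explicit work-extraction protocol

Let $\chi$ be smooth, with $0\le\chi\le1$ and compact support in $(0,4-2h)$. Let $0<\delta\le\delta_0=\frac12\min\operatorname{supp}\chi$. For an energy $x$, let $m(x)$ be the mode with $\epsilon_{m+1}<x\le\epsilon_m$.

All level spacings are smaller than $s=4\pi/L$. Take $y_i=\theta+is$, with $\theta$ uniformly distributed in $[0,s)$. For large $N$ and $y_i\in\operatorname{supp}\chi$, the modes $m(-y_i)$ and $m(y_i-\delta)$ are all distinct. The former have negative energy and the latter positive energy.

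With probability $\chi(y_i)$, exchange the hole occupation of $m(-y_i)$ with the particle occupation of $m(y_i-\delta)$. Each realization is a permutation of the eigenbasis of $H$, so the mean extracted work is a lower bound on the ergotropy. One exchange extracts

$$
[\delta+O(s)]\,\big\langle1-d^\dagger_{m(-y_i)}d_{m(-y_i)}-d^\dagger_{m(y_i-\delta)}d_{m(y_i-\delta)}\big\rangle_t .
$$

We average over $\theta$ and use $\epsilon_m-\epsilon_{m+1}=s\sin k_m+O(s^2)$. The mean work is

$$
\delta\Big(s^{-1}\!\int\!\chi-\langle I[g]\rangle_t\Big)+O(1),\qquad g(k)=|\sin k|\,\big[\chi(-\epsilon(k))+\chi(\epsilon(k)+\delta)\big].
$$

This $g$ vanishes near $k=0$ and $k=\pi$, and is smooth uniformly in $\delta$. Equation (B3) gives

$$
\frac{\mathcal E_\beta(t)}N\ge\frac\delta{4\pi}\int\!dy\,\chi(y)\Big\{\gamma t\,[F(-y)+F(y-\delta)]-[f(y-\delta)-f(y)]\Big\}-C\delta t^2-o(1). \tag{B4}
$$

The constant $C$ is independent of $\beta$ and $\delta$, and the $o(1)$ term is uniform in $\beta$.

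### 3. Evaluation of the bound

Set $\delta=\lambda\gamma t$, and let $N\to\infty$ and then $t\to0$. Finally, let $\chi$ tend to the indicator function of $[a,b]$, where $b=4-2h=a+2/\beta$. Since $\int_a^b|f'|\le e^{-\beta a}$, the left side of Eq. (13) is at least

$$
\frac1{4\pi}\Big\{\lambda\int_a^b[F(y)+F(-y)]\,dy-\lambda^2e^{-\beta a}\Big\}\qquad\text{for all }\lambda>0. \tag{B5}
$$

By Eq. (B2),

$$
\int_a^b[\Lambda(y)+\Lambda(-y)]\,dy=-\frac1\pi\int_0^\infty|f'(x)|\,[v(x)-v(-x)]\,R(x)\,dx,
$$

where $R(x)=\ln\big|\frac{b-x}{a-x}\big|-\ln\frac{b+x}{a+x}$.

For $x\ge0$ we have $0\le v(x)-v(-x)\le\sqrt{8hx}$ and $R(x)\le\ln\big(1+\frac{b-a}{|a-x|}\big)$. Moreover, $R<0$ for $x>(a+b)/2$. We estimate $\int|f'|\sqrt x\,\max(R,0)\,dx$ on the two remaining intervals.

- On $[0,a/2]$ we have $R\le2(b-a)/a$. The Cauchy–Schwarz inequality gives $\int_0^\infty|f'|\sqrt x\,dx\le\sqrt{\ln2/(2\beta)}$.
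- On $[a/2,(a+b)/2]$ we have $|f'|\sqrt x\le\beta\sqrt{a/2}\,e^{-\beta a/2}$. Using $\ln(1+z)\le\sqrt z$, the integral of $\max(R,0)$ is at most $4\sqrt{(b-a)a/2}$.

For $\beta a\ge14$, these estimates combine to

$$
\frac1{b-a}\int_a^b[\Lambda(y)+\Lambda(-y)]\,dy\ge-\frac{\sqrt8}{\pi a}\sqrt{\frac h\beta}\Big[\sqrt{2\ln2}+\sqrt2\,(\beta a)^2e^{-\beta a/2}\Big]\ge-\frac4{3a}\sqrt{\frac h\beta}.
$$

By Eq. (B1), the integral in Eq. (B5) is thus at least $2\Gamma/\beta$. Choosing $\lambda=\Gamma e^{\beta a}/\beta$ gives Eq. (13).

## Appendix C: Crossings for every $N\ge3$

We assume $h<1/2$. We first treat late and early times at fixed $N$, and then make the temperatures independent of $N$.

**Late times at fixed $N$.** The quantity $g_N=\omega_N-\omega_1-\omega_2$ is positive. Indeed, $\omega_N=\epsilon_1$, while $\omega_1+\omega_2$ is at most the spacing between the two levels that straddle zero. For $N=3$ this spacing is $2\sqrt2<\epsilon_1$. For $N\ge4$ it is at most $8\sin(\pi/10)<4\cos(\pi/5)<\epsilon_1$.

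Map each $n$-excitation sector, by a Haar-random unitary, onto the span of the $n$-quasiparticle states. These have mean excitation energy $2nQ_0/N$, where $Q_0=\frac12\sum_i\omega_i$. Then exchange the one-quasiparticle state of energy $\omega_N$ with the two-quasiparticle state of energy $\omega_1+\omega_2$. This gives

$$
\Pi_\beta\le\eta Q_0-\frac{g_N}NP_1+g_N\binom N2^{-1}P_2 .
$$

At fixed $N$, $P_1=\eta\sum_mf(\epsilon_m)+O(\eta^2)$ and $P_2=O(\eta^2)$, uniformly in $\beta$. By Eq. (7),

$$
\frac{\Delta\mathcal E(t)}\eta\ge Q_{\beta_h}-Q_0-Q_{\beta_c}+\frac{g_N}N\sum_m\frac1{e^{\beta_h\epsilon_m}+1}-O(\eta). \tag{C1}
$$

The time-independent part tends to $g_N/2>0$ as $\beta_h\to0$ and $\beta_c\to\infty$.

**Early times at fixed $N$.** Consider first $\beta=\infty$. The ground space has dimension at most two. Let $|\Omega\rangle$ be the ground state with the most excitations, so that $\rho(0)\ge\frac12|\Omega\rangle\langle\Omega|$.

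The mode $p=\lfloor L/2\rfloor$ satisfies $0<\epsilon_p<|\epsilon_N|$. For even $L$, $|\epsilon_N|-\epsilon_p\ge2\sqrt2-4h$. For odd $L\ge5$, $|\epsilon_N|-\epsilon_p\ge4\cos\frac\pi5-4\sin\frac\pi{10}-4h=2-4h$.

The state $d_p^\dagger|\Omega\rangle$ is never populated, because it has too many excitations. The higher-energy state $d_N|\Omega\rangle$ is populated at an initial rate of at least $(\gamma/L)\sin^2k_N$, as the jump $\sigma_1^-=c_1$ alone shows. Exchanging these two states extracts work that is linear in $t$.

By Eq. (11), $\mathcal E_{\beta_h}(t)=O(t^2)$ for $\beta_h>0$. Hence $\Delta\mathcal E<0$ at some time when $\beta_c=\infty$. By continuity, the same holds for all large $\beta_c$.

**Uniformity in $N$.** For $\beta_h\le1$ and $\beta_c\ge2$ we have $Q_{\beta_h}-Q_{\beta_c}\ge Q_1-Q_2$. Equation (9) then gives a single $N_2$ and a single time beyond which $\Delta\mathcal E>0$ for all $N\ge N_2$. Applying Eq. (C1) to the finitely many sizes $3\le N<N_2$ fixes $\beta_*\le1$, a lower threshold for $\beta_c$, and a common $t_2$.

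Now fix $\beta_h\in(0,\beta_*)$ and a nonzero $\chi$ in Eq. (B4). As $\beta\to\infty$, $|f'|$ tends to a Dirac delta, so

$$
\int\chi(y)[\Lambda(-y)+\Lambda(y-\delta)]\,dy\ \to\ -\frac{v(0)}\pi\int\chi(y)\Big[\frac1{y-\delta}-\frac1y\Big]dy=O(\delta).
$$

Meanwhile $\nu$ has a positive limit. For a small fixed $\delta$, Eqs. (B1) and (B4) therefore give, for all large $\beta_c$,

$$
\mathcal E_{\beta_c}(t)/N\ge c\,t-Ct^2-Ce^{-\beta_c\delta_0}-o(1),
$$

with $c>0$, $C$ and the $o(1)$ term uniform in $\beta_c$.

Comparing with Eq. (11), we obtain $t_1$ and $N_1$ such that $\Delta\mathcal E(t_1)<0$ for all $N\ge N_1$ and all large $\beta_c$. The finitely many sizes $3\le N<N_1$ are covered by the fixed-$N$ argument, after raising the threshold for $\beta_c$ once more. This proves Result 3(b).

## Appendix D: Absence of dark states with several excitations

Let $T=\sum_j(\sigma_j^+\sigma_{j+1}^-+\text{h.c.})=\sum_m\lambda_md_m^\dagger d_m$, with $\lambda_m=2\cos k_m$. The fixed-number components of a dark state are themselves dark. It is thus enough to take a vector $\psi$ with $M\ge2$ excitations satisfying

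$$
T\psi=\lambda\psi,\qquad S^-\psi=0,
$$

and to show that $\psi=0$.

Let $\phi(x_1,\dots,x_M)$ be the antisymmetric extension of the amplitudes of $\psi$ from $x_1<\dots<x_M$. It vanishes when a coordinate equals $0$ or $L$, and it obeys

$$
\sum_{i=1}^M[\phi(\mathbf x+\mathbf e_i)+\phi(\mathbf x-\mathbf e_i)]=\lambda\phi(\mathbf x). \tag{D1}
$$

For distinct $x_1,\dots,x_{M-1}$, the condition $S^-\psi=0$ reads

$$
\sum_{y=1}^N\ \prod_{i=1}^{M-1}\mathrm{sgn}(y-x_i)\ \phi(x_1,\dots,x_{M-1},y)=0. \tag{D2}
$$

### 1. Odd and even modes do not mix

The vector $\psi$ is annihilated by $[T,S^-]$, and also by

$$
[[T,S^-],S^-]=-4\sum_j\sigma_j^-\sigma_{j+1}^-=-4\sum_jc_{j+1}c_j .
$$

The latter operator contains no Jordan–Wigner string. The sum $\sum_{j=1}^N\sin(\pi rj/L)$ equals $\cot(\pi r/2L)$ for odd $r$ and vanishes for even $r$. Using this, we obtain

$$
\sum_{a\ \rm odd}\ \sum_{b\ \rm even}\frac{\sin k_a\sin k_b}{\cos k_b-\cos k_a}\,d_bd_a\psi=0. \tag{D3}
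$$

All coefficients are nonzero, and $d_bd_a\psi$ lies in the eigenspace of $T$ with eigenvalue $\lambda-\lambda_a-\lambda_b$. So only terms with equal $\lambda_a+\lambda_b$ can cancel. Such coincidences among cosines are a classical subject [21]. Here two field automorphisms suffice.

*(i) $L$ even.* With $\zeta=e^{i\pi/L}$, the map $\zeta\mapsto\zeta^{L+1}=-\zeta$ is an automorphism of $\mathbb Q(\zeta)$. It sends $\lambda_m$ to $(-1)^m\lambda_m$. For $a$ odd and $b$ even, the sum $\lambda_a+\lambda_b$ therefore determines $a$ and $b$.

*(ii) $L$ odd.* With $\xi=e^{2\pi i/L}$, the map $\xi\mapsto\xi^2$ is an automorphism of $\mathbb Q(\xi)$. For even $m$ it sends $\lambda_m$ to $\lambda_m^2-2$. The sum of two even-index values thus determines the sum of their squares, and hence the unordered pair. The same holds for two odd-index values, because $\lambda_{L-m}=-\lambda_m$.

Suppose now that $\lambda_a+\lambda_b=\lambda_{a'}+\lambda_{b'}$, with $a,a'$ odd and $b,b'$ even. Then $\lambda_b+\lambda_{L-a'}=\lambda_{b'}+\lambda_{L-a}$, where all four indices are even. Hence either $(a,b)=(a',b')$ or $a+b=L$.

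For both parities of $L$, we conclude that $d_bd_a\psi=0$ whenever $a+b$ is odd and different from $L$.

A set of three or more modes that includes both parities always contains such a pair. If $M=2$, a pair with $a+b=L$ has $\lambda=0$. Therefore, apart from the case $M=2$, $\lambda=0$ treated in part 5,

$$
\phi=\phi_++\phi_-,
$$

where $\phi_+$ is built from odd modes only and $\phi_-$ from even modes only. Each of them satisfies Eq. (D1). Moreover, $\phi_\pm$ is multiplied by $\pm1$ under the reflection $x_i\to L-x_i$ of any single coordinate.

### 2. Folding the chain

Take $0=u_0<u_1<\dots<u_{M-1}\le L/2$ and signs $s_i=\pm1$. In Eq. (D2), set $x_i=u_i$ if $s_i=1$ and $x_i=L-u_i$ if $s_i=-1$. For $0\le p\le M-2$, define

$$
\Sigma_p^\pm=\sum_{u_p<y<u_{p+1}}\phi_\pm(u_1,\dots,u_{M-1},y).
$$

Define $\Sigma^\pm_{M-1}$ in the same way, with the range $u_{M-1}<y\le L/2$ and with weight $1/2$ at $y=L/2$.

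The terms $y=u_i$ and $y=L-u_i$ in Eq. (D2) vanish. For $y$ in the $p$th range, the product of signs is $(-1)^{M-1-p}s_1\cdots s_p$. For its mirror image $L-y$, the product is $s_1\cdots s_p$. Adding the two contributions, Eq. (D2) becomes

$$
\sum_{p:\ M-p\ \rm odd}s_1\cdots s_p\ \Sigma_p^+=\sum_{p:\ M-p\ \rm even}s_{p+1}\cdots s_{M-1}\ \Sigma_p^- . \tag{D4}
$$

This holds for all choices of the signs, and distinct monomials in the $s_i$ are linearly independent. For $M\ge3$, the monomial $s_1\cdots s_{M-3}$ (equal to $1$ if $M=3$) occurs only on the left. The monomial $s_{M-1}$ occurs only on the right. Hence, for all $u$,

$$
\Sigma^+_{M-3}=0,\qquad \Sigma^-_{M-2}=0. \tag{D5}
$$

### 3. An extremal configuration

We claim that if $\Sigma_p^\pm=0$ for all $u$ and some $p\le M-2$, then $\phi_\pm=0$.

Suppose not. By symmetry, $\phi_\pm$ is nonzero somewhere in the region $0<z_1<\dots<z_M\le L/2$. Choose such a point $\mathbf z$ with the smallest possible $z_{p+2}$, and set $z_0=0$.

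For $z_p<y<z_{p+2}-1$, apply Eq. (D1) at the point

$$
(z_1,\dots,z_p,\ y,\ z_{p+2}-1,\ z_{p+3},\dots,z_M).
$$

If a neighboring point has its last coordinate beyond $L/2$, reflect that coordinate back. By minimality, or because a coordinate is zero or repeated, every term vanishes except the one that raises $z_{p+2}-1$ to $z_{p+2}$. So

$$
\phi_\pm(z_1,\dots,z_p,y,z_{p+2},\dots,z_M)=0 .
$$

The condition $\Sigma_p^\pm=0$ extends this to the last remaining value, $y=z_{p+2}-1$. In particular it holds at $y=z_{p+1}$, which is a contradiction.

Together with Eq. (D5), this proves $\psi=0$ for all $M\ge3$.

### 4. Two excitations with $\lambda\ne0$

For $M=2$, Eq. (D4) reads $\Sigma_1^+=\Sigma_0^-$. We show that $\phi_+=0$. Part 3 with $p=0$ then gives $\phi_-=0$.

*$L$ odd.* By (ii), $\phi_+$ is a multiple of a single determinant of two odd modes $a\neq b$. At $u_1=1$ the sum $\Sigma_0^-$ is empty, so $\sum_{y=1}^N\phi_+(1,y)=0$. For the determinant, this sum is

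$$
\sin k_a\cot\frac{k_b}2-\sin k_b\cot\frac{k_a}2=\sin k_a\sin k_b\Big[\frac1{1-\cos k_b}-\frac1{1-\cos k_a}\Big]\ne0 .
$$

Thus $\phi_+=0$.

*$L$ even.* Suppose $\phi_+\ne0$. The automorphism in (i) then sends $\lambda$ to $-\lambda$. Since $\lambda\neq0$, it cannot also fix $\lambda$, so $\phi_-=0$ and $\Sigma_1^+=0$.

Take the largest $u$ for which $\phi_+(u,y)\ne0$ for some $u<y\le L/2$. Equation (D1) at $(u+1,y)$ gives $\phi_+(u,y)=0$ for $u+1<y\le L/2$. The condition $\Sigma_1^+=0$ gives the same at $y=u+1$. This is a contradiction.

### 5. Two excitations with $\lambda=0$

In this case

$$
\phi(x,y)=\sum_{a=1}^N\frac{g_a}{\sin k_a}\sin(k_ax)\sin(k_{L-a}y),\qquad g_{L-a}=-g_a .
$$

We use the identity

$$
[T,S^-]=2\sum_{|i-j|=1}n_i\sigma_j^--2S^-+\sigma_1^-+\sigma_N^- .
$$

The component of $[T,S^-]\psi=0$ on site $x$ is

$$
2[\phi(x,x+1)-\phi(x,x-1)]=\phi(x,1)-\phi(x,N).
$$

Inserting the expansion of $\phi$ gives

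$$
-4\sum_{a<L/2}g_a\sin(k_{L-2a}x)=-2\sum_{a<L/2}g_{2a}\sin(k_{L-2a}x).
$$

The sines are linearly independent, so $g_{2a}=2g_a$ for all $a<L/2$. Because $g_{L-a}=-g_a$, the maximum of $|g_a|$ is attained at some $a<L/2$. This maximum must then be zero. Hence $\psi=0$, which completes the proof of Result 4.
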